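\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\out}{out}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Fair Max-Min Diversification with the Optimal Factor\\ on Almost All Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Fair Max-Min Diversification (FMMD), $n$ points of a metric space are divided into $m$
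colors. One must select exactly $k_i$ points of color $i$, for a total of $k$, so that the
closest selected pair is as far apart as possible. No factor below $2$ is achievable unless
$P=NP$. The factor $2$ itself has been reached only for two colors, for large quotas that are
met approximately, or for quotas that are met in expectation.

We reach it for all but an $\eps$ fraction of the selected points, for any number of colors
and any quotas. Our deterministic local search runs in time $n^{O(1/\eps)}$. It meets every
quota exactly, and after at most $\eps k$ of its points are set aside, the rest are pairwise at
distance at least $\OPT/2$. The factor $2$ is optimal for every fixed $\eps<1$. The exceptional
points keep a guarantee as well: the minimum distance of any starting solution is preserved, up
to $\OPT/4$. We also show how to spread the exceptions evenly over the colors, and we obtain the
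factor $2$ on all but $\eps k$ points under an arbitrary matroid constraint.

We do not eliminate the exceptions. We show that reducing their number to $k^{1-\delta}$, at any
factor below $3$, is equivalent to a $2$-approximation with no exceptions.
\end{abstract}

\section{Introduction}

Max-Min Diversification asks for $k$ points of a metric space whose closest pair is as far apart
as possible. Without further constraints the problem is well understood: a greedy algorithm
achieves the factor $2$, and a smaller factor is NP-hard~\cite{RRT94}. The fair version of
Moumoulidou, McGregor and Meliou~\cite{MMM21} prescribes how many points must come from each of
$m$ colors. The basic question about it is how much these quotas cost.

Published algorithms pay for exact quotas in the approximation factor, in the running time, or
in both. In time polynomial in $n$ and $m$, the factor grows almost linearly with
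$m$~\cite{AMMM22,AT25}. Mahabadi, Narayanan and Sivashankar~\cite{MNS26} obtained the factor $6$
by local search, in time doubly exponential in $m$. They asked whether the dependence on $m$ can
be made polynomial, and whether the factor can be lowered while the quotas stay exact. The factor
$4$ is known when $m$ is constant~\cite{AABMZ26}, or in time exponential in $k$~\cite{MTW26}.

We show that, on almost all of the solution, quotas cost nothing. In polynomial time, for any
number of colors, one can meet every quota exactly and attain the unconstrained factor $2$ on
$99\%$ of the selected points. This is a bicriteria result. It does not give a constant factor
for the single closest pair, so it leaves the first question of~\cite{MNS26}, as literally posed,
unanswered. It does determine the best possible factor once any fixed fraction of exceptional
points is allowed.

\subsection{Problem Formulation}

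Let $(X,d)$ be a metric space with $|X|=n$. The \emph{diversity} $\diver(T)$ of $T\subseteq X$ is
the least distance between two distinct points of $T$, and is $\infty$ if $|T|\le1$. We say that
$T$ is \emph{$r$-separated} if $\diver(T)\ge r$. In both models below, all feasible sets have the
same size $k\ge2$, and $\OPT$ is the largest diversity of a feasible set.

\paragraph{Exact quotas.}
The points are partitioned into colors $X_1,\dots,X_m$ with quotas $1\le k_i\le|X_i|$. A set $T$
is feasible if $|T\cap X_i|=k_i$ for every $i$. Thus $k=\sum_ik_i$.

\paragraph{General matroids.}
A matroid of rank $k$ on $X$ is given by an independence oracle, and the feasible sets are its
bases. Exact quotas correspond to a partition matroid.

\medskip
In either model, a \emph{solution with $z$ exceptions} is a feasible set $T$ together with a
subset $E\subseteq T$ of at most $z$ points. It \emph{has factor $\alpha$} if
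$\diver(T\setminus E)\ge\OPT/\alpha$. The benchmark $\OPT$ is not relaxed, and neither is
feasibility.

\subsection{Our Results}

Fix $0<\eps<1$. All of our algorithms are deterministic.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Exact quotas (Theorem~\ref{thm:main}).}
In time $n^{O(1/\eps)}$ we find a solution $T$ with $\eps k$ exceptions and factor $2$. Given any
feasible set $T_0$, we can also ensure that $\diver(T)\ge\min\{\diver(T_0),\OPT/4\}$. The same
holds for lower and upper quotas on disjoint colors.

\item \emph{Every color (Theorem~\ref{thm:colors}).}
In time $n^{O(1/\eps)}$ we find a short list of solutions with factor $2$ such that, on average
over the list, at most $\eps k_i$ points of color $i$ are exceptional, for every $i$.

\item \emph{General matroids (Theorem~\ref{thm:matroid}).}
For any matroid, a solution with $\eps k$ exceptions and factor $2$ can be found in time
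$n^{(1/\eps)^{O(1/\eps)}}$.

\item \emph{Limits (Section~\ref{sec:limits}).}
The factor $2$ cannot be improved unless $P=NP$. If some polynomial-time algorithm has a factor
below $3$ with $k^{1-\delta}$ exceptions, then some polynomial-time algorithm has factor $2$ with
none.
\end{enumerate}

The exponents do not depend on $m$ or on the quotas. Result~(i) can be run after any
$\alpha$-approximation algorithm. It keeps the factor $\max\{\alpha,4\}$ for the closest pair and
adds the optimal factor for all but $\eps k$ points. In particular, it can be appended to each of
the algorithms of~\cite{AMMM22,AT25,MNS26,AABMZ26,MTW26} at a polynomial additional cost. With
$\eps=1/\log^cn$, results~(i) and~(ii) run in quasi-polynomial time.

\subsection{Prior and Related Work}

For exact quotas, Moumoulidou et al.~\cite{MMM21} gave the factor $3m-1$, and Addanki et
al.~\cite{AMMM22} lowered it to $m+1$. Adriaens and Tatti~\cite{AT25} obtained
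$O(m/\sqrt{\log m})$ when $k\le m$. Mahabadi et al.~\cite{MNS26} achieved $6$ in time
$2^{O(m2^m)}\poly(n)$. Ansari et al.~\cite{AABMZ26} achieved $4$ for constant $m$ and $2$ for
$m=2$. Mestre, Trinh and Wirth~\cite{MTW26} estimate $\OPT$ within a factor $4$ in polynomial
time, and find a $4$-approximate solution in time $2^{O(k)}\poly(n)$.

The results closest to ours attain the factor $2$ by rounding a linear program, the \emph{ball
LP}. Addanki et al.~\cite{AMMM22} meet the quotas in expectation, where a shortfall in one outcome
may be offset by an excess in another. Mestre et al.~\cite{MTW26} select at least $(1-\eps)k_i$
points of each color, provided that every $k_i$ is at least $4\eps^{-2}\ln(2m)$. For unit quotas,
their analysis gives each color a point with probability $1/2$. Result~(ii) raises this
probability to $1-\eps$. Proposition~\ref{prop:lp} shows that no analysis against the value of the
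ball LP can go substantially beyond $1/2$.

Our methods have several precedents. Local search on feasible sets, guided by the close pairs they
contain, appears in~\cite{MNS26,AABMZ26}. The trees in Section~\ref{sec:colors} are a version of
the dependency trees of~\cite{MNS26}. The fact that a point is within $\OPT/2$ of at most one
optimal point underlies the greedy algorithm~\cite{RRT94} and the two-color algorithm
of~\cite{AABMZ26}. Cutting a large exchange into small ones is the standard way to analyze local
search for packing problems~\cite{HS89}. Soto~\cite{Soto11} used it for strongly base orderable
matroids, and Lee, Sviridenko and Vondr\'ak~\cite{LSV13} showed that bounded exchanges suffice for
matroid parity in general matroids. In those problems each element has a bounded number of
conflicts. Here an optimal point can conflict with arbitrarily many current points.

\subsection{Technical Overview}

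Let $S$ be an optimal solution and let $T$ be the current one. Call two points \emph{close} if
their distance is less than $\OPT/2$.

\paragraph{No sparsification.}
The algorithms of~\cite{MNS26,AABMZ26} first make points of the same color far apart. This bounds
the number of current points that block a new point, but it costs a constant factor. We skip this
step and use only the bound in the opposite direction: each current point is close to at most one
point of $S$.

\paragraph{Swaps that create close pairs.}
Match each point $u\in T\setminus S$ with a replacement $\mu(u)\in S\setminus T$ of the same
color. Make $t$ a child of $u$ if $t$ is close to $\mu(u)$. Every point has at most one parent, so
the resulting graph has at most one cycle in each component. A repair that creates no close pair
must include all descendants of each replaced point, and it may be as large as the whole solution.
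We instead minimize the \emph{number} of close pairs, and we allow a swap to create some. Deleting
$O(k/L)$ vertices splits the graph into pieces of size $L$. Swapping a piece creates one close
pair for each deleted child, so all the pieces together create only $O(k/L)$ pairs. At a local
optimum they can destroy no more than that.

\paragraph{Keeping the minimum distance.}
To preserve a minimum distance $\rho\le\OPT/4$, we may not cut an edge shorter than $\rho$. This
can freeze a large part of $T$. However, all but $O(k/L)$ frozen points lie within $\rho$ of
distinct points of $S$. They are therefore already $\OPT/2$ apart and need no repair.

\paragraph{General matroids.}
In a general matroid there need not be a matching $\mu$ along which every partial exchange is
feasible. We grow an independent set instead. If it has at most $(1-\eps)k$ points, then the
points of $S$ can be inserted in large rounds, and the rank rises within $2/\eps$ rounds. Going
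backwards through the rounds, we extract a bounded number of points that already raise the rank.

\section{Preliminaries}

\subsection{Guessing the Optimum}
\label{sec:guess}

Each algorithm below is run for every pairwise distance $D$, with $r=D/2$. A run \emph{succeeds}
if its output has the required properties with $D$ in place of $\OPT$. This can be checked
directly. We prove that the run with $D=\OPT$ succeeds, and we return the output of the largest
successful $D$. That value is at least $\OPT$, and all the guarantees only become stronger as $D$
grows. In the analyses we therefore take $D=\OPT$ and fix a $D$-separated feasible set $S$.

Two distinct points are \emph{close} if their distance is less than $r$. For $T\subseteq X$ and
$y\notin T$, let $B_T(y)$ be the set of points of $T$ that are close to $y$. These are the
\emph{blockers} of $y$. For $A\subseteq X\setminus T$, put
\[
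        B_T(A)=\bigcup_{y\in A}B_T(y),
        \qquad
        T[A]=\bigl(T\setminus B_T(A)\bigr)\cup A .
\]
If $T$ and $A$ are $r$-separated, then so is $T[A]$.

\begin{lemma}
\label{lem:disjoint}
Every point of $X$ is at distance less than $r$ from at most one point of $S$. Consequently, for
every $T\subseteq X$, the sets $B_T(s)$ with $s\in S\setminus T$ are pairwise disjoint subsets of
$T\setminus S$.
\end{lemma}

\begin{proof}
Two points within distance less than $r$ of a common point are less than $2r=D$ apart, so they
cannot be distinct points of $S$. A point of $S$ is at distance $0$ from itself, so it blocks no
other point of $S$.
\end{proof}

\subsection{Local-search Potential}

Let $\Psi(T)$ be the number of close pairs in $T$. Following~\cite{MNS26}, let $\Bad_r(T)$ be the
set of points that belong to such a pair. For $\rho\ge0$ and an integer $L\ge1$, a feasible
$\rho$-separated set $T$ is \emph{$(\rho,L)$-optimal} if no feasible $\rho$-separated set $T'$ has
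\[
        |T'\setminus T|\le L
        \qquad\text{and}\qquad
        \Psi(T')<\Psi(T).
\]
There are $n^{O(L)}$ sets $T'$ to test, and $\Psi\le k^2$. Hence, starting from any feasible
$\rho$-separated set, repeated improvement reaches a $(\rho,L)$-optimal set in time $n^{O(L)}$.

\section{Exact Quotas}
\label{sec:quotas}

\begin{theorem}[Exact-quota FMMD]
\label{thm:main}
Given $0<\eps<1$ and a feasible set $T_0$, one can find each of the following in time
$n^{O(1/\eps)}$.
\begin{enumerate}[label=(\alph*)]
\item A feasible set $T$ and a subset $E\subseteq T$ with
\[
        |E|\le\eps k,\qquad
        \diver(T\setminus E)\ge\frac{\OPT}{2},\qquad
        \diver(T)\ge\min\Bigl\{\diver(T_0),\frac{\OPT}{4}\Bigr\}.
\]
\item A feasible set $T$ with $|\Bad_{\OPT/2}(T)|\le\eps k$.
\end{enumerate}
\end{theorem}

Part~(b) gives up the bound on $\diver(T)$. In return, each of its remaining points is at distance
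at least $\OPT/2$ from \emph{all} other selected points, including the exceptional ones.

Throughout this section, $0\le\rho\le D/4$ and $T$ is a feasible $\rho$-separated set.

\subsection{The Exchange Graph}

The sets $T\setminus S$ and $S\setminus T$ have the same number of points of each color. Fix a
color-preserving bijection $\mu:T\setminus S\to S\setminus T$. Then
\begin{equation}
\label{eq:exchange}
        T_U=(T\setminus U)\cup\mu(U)
        \quad\text{is feasible for every }U\subseteq T\setminus S.
\end{equation}
This is the only property of quotas that we use.

\begin{definition}[Exchange graph]
For $t,u\in T\setminus S$, possibly equal, call $t$ a \emph{child} of $u$, and $u$ the
\emph{parent} of $t$, if $d(t,\mu(u))<r$. Call $t$ a \emph{tight} child of $u$ if
$d(t,\mu(u))<\rho$. The exchange graph $F$ has vertex set $T\setminus S$ and joins each child to
its parent.
\end{definition}

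By Lemma~\ref{lem:disjoint}, each vertex has at most one parent. For $U\subseteq T\setminus S$,
let $\out(U)$ be the number of vertices outside $U$ whose parent lies in $U$. Let $\psi(U)$ be the
number of close pairs of $T$ with at least one endpoint in $U$.

\begin{lemma}
\label{lem:swap}
For every $U\subseteq T\setminus S$,
\[
        \Psi(T_U)=\Psi(T)-\psi(U)+\out(U).
\]
If $U$ contains every tight child of each of its vertices, then $T_U$ is $\rho$-separated.
\end{lemma}

\begin{proof}
The set $T\setminus U$ has $\Psi(T)-\psi(U)$ close pairs, and it is $\rho$-separated. A new point
$\mu(u)$ is at distance at least $D$ from every other point of $S$. So every remaining close pair
of $T_U$ has the form $\{\mu(u),t\}$, where $u\in U$ and $t\notin U$ is a child of $u$. There are
exactly $\out(U)$ such pairs. Such a pair is at distance less than $\rho$ only if $t$ is a tight
child.
\end{proof}

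\subsection{Bounded Swaps}

\begin{lemma}
\label{lem:separator}
For every integer $L\ge1$, there is a set $Z\subseteq T\setminus S$ with $|Z|\le2k/L$ such that
every component of $F-Z$ has at most $L$ vertices.
\end{lemma}

\begin{proof}
Since each vertex has at most one parent, each component of $F$ contains at most one cycle,
counting loops and cycles of length two. From each component that has a cycle and more than $L$
vertices, move one vertex of the cycle into $Z$. This adds at most $k/L$ vertices. Every remaining
component with more than $L$ vertices is now a rooted tree.

While such a tree exists, choose a deepest vertex in it whose subtree has more than $L$ vertices.
Move this vertex into $Z$ and set its subtree aside. The subtrees of its children become
components of size at most $L$. Each step sets aside more than $L$ vertices, so there are at most
$k/L$ steps.
\end{proof}

Fix such a set $Z$. Let $H$ be the smallest set that contains $Z$ and has the following closure
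property: if a tight child of $u$ belongs to $H$, then so does $u$. We call the vertices of $H$
\emph{frozen}. A \emph{piece} is a nonempty set of the form $K\setminus H$, where $K$ is the
vertex set of a component of $F-Z$. The pieces partition $(T\setminus S)\setminus H$, and each has
at most $L$ vertices. The set $H$ may be large, but the next lemma shows that only $|Z|$ of its
vertices matter.

\begin{lemma}
\label{lem:frozen}
There is a partition $H=H_0\sqcup H_1$ with $|H_0|=|Z|$ such that:
\begin{enumerate}[label=(\roman*)]
\item the set $H_1\cup(T\cap S)$ is $r$-separated;
\item if $U$ is a piece and $t\notin U$ is a child of a vertex of $U$, then $t\in H_0$ and $t$ is
not a tight child.
\end{enumerate}
\end{lemma}

\begin{proof}
By the minimality of $H$, every $u\in H\setminus Z$ has a tight child $c(u)\in H$. The map $c$ is
one-to-one because parents are unique. Let $H_1$ be its image and let $H_0=H\setminus H_1$. Then
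$|H_0|=|H|-|H\setminus Z|=|Z|$.

For~(i), assign to $c(u)\in H_1$ the point $\mu(u)\in S\setminus T$, and assign each point of
$T\cap S$ to itself. Distinct points receive distinct points of $S$, and each point is within
$\rho$ of the one it receives. So any two points of $H_1\cup(T\cap S)$ are at distance at least
$D-2\rho\ge D/2=r$.

For~(ii), let $u\in U$ be the parent of $t$. If $t\notin H$, then $t$ and $u$ lie in the same
component of $F-Z$, and hence $t\in U$. Thus $t\in H$. Since $u\notin H$, the closure property
shows that $t$ is not a tight child. Every vertex of $H_1$ is a tight child, so $t\in H_0$.
\end{proof}

\begin{lemma}
\label{lem:local-optimum}
If $T$ is $(\rho,L)$-optimal, then some set of at most $4k/L$ points meets every close pair of
$T$. If moreover $\rho=0$, then $|\Bad_r(T)|\le8k/L$.
\end{lemma}

\begin{proof}
Let $U$ be a piece. By~\eqref{eq:exchange}, Lemma~\ref{lem:swap} and Lemma~\ref{lem:frozen}(ii),
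the set $T_U$ is feasible and $\rho$-separated. It has at most $L$ new points, so local optimality
gives $\psi(U)\le\out(U)$. Every vertex counted by $\out(U)$ lies in $H_0$, and it is counted for
only one piece because it has only one parent. Therefore
\[
        \sum_U\psi(U)\le\sum_U\out(U)\le|H_0|=|Z|,
\]
where the sums run over the pieces. Thus at most $|Z|$ close pairs have an endpoint in a piece.
Every other close pair lies in $H\cup(T\cap S)$, and by Lemma~\ref{lem:frozen}(i) it meets $H_0$.
Take $H_0$ together with one endpoint of each pair of the first kind. This set meets every close
pair and has at most $2|Z|\le4k/L$ points.

If $\rho=0$, there are no tight children, so $H=H_0=Z$. The pairs of the first kind have at most
$2|Z|$ endpoints. An endpoint of any other close pair either lies in $Z$ or is a point of $S$
close to a point of $Z$. By Lemma~\ref{lem:disjoint}, there are at most $2|Z|$ such points. Hence
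$|\Bad_r(T)|\le4|Z|\le8k/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\lceil8/\eps\rceil$. For~(a), let $\rho=\min\{\diver(T_0),D/4\}$, and run the local search
from $T_0$ to obtain a $(\rho,L)$-optimal set $T$. Greedily choose a maximal family of disjoint
close pairs of $T$, and let $E$ be their union. By maximality, $T\setminus E$ is $r$-separated.
For $D=\OPT$, Lemma~\ref{lem:local-optimum} shows that the family has at most $4k/L$ pairs, so
$|E|\le8k/L\le\eps k$. For~(b), run the same search with $\rho=0$ and apply the second part of
Lemma~\ref{lem:local-optimum}. Section~\ref{sec:guess} removes the assumption that $\OPT$ is
known.
\end{proof}

\paragraph{Lower and upper quotas.}
Suppose instead that $T$ is feasible when $|T|=k$ and $\ell_i\le|T\cap X_i|\le u_i$ for all $i$,
with the colors still disjoint. Define $\mu$ by matching as many points as possible within each
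color and matching the rest arbitrarily. Then $|T_U\cap X_i|$ always lies between $|T\cap X_i|$
and $|S\cap X_i|$. So~\eqref{eq:exchange} holds, and Theorem~\ref{thm:main} applies unchanged.
More generally, the theorem holds for every strongly base orderable matroid, since these are
defined by the existence of a bijection satisfying~\eqref{eq:exchange} for any two bases.

\section{A Guarantee for Every Color}
\label{sec:colors}

Theorem~\ref{thm:main} bounds the total number of exceptions, but they could fall entirely on a
few small colors. In this section we control where they fall. We return to exact quotas, and we
impose no bound on the distances of the exceptional points.

\begin{theorem}[Fair exceptions]
\label{thm:colors}
Given $0<\eps<1$, one can find each of the following in time $n^{O(1/\eps)}$.
\begin{enumerate}[label=(\alph*)]
\item For any given ordering of the colors, a solution $(T,E)$ with factor $2$ such that
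\[
        \sum_{i\le j}|E\cap X_i|<\eps\sum_{i\le j}k_i
        \qquad\text{for every }j\le m.
\]
\item A list of $R=O(\eps^{-1}\log(2m))$ solutions $(T_t,E_t)$ with factor $2$ and $\eps k$
exceptions such that
\[
        \frac1R\sum_{t=1}^R|E_t\cap X_i|\le\eps k_i
        \qquad\text{for every color }i.
\]
\end{enumerate}
\end{theorem}

For a uniformly random member of the list, color $i$ has no exceptional point with probability at
least $1-\eps k_i$, by Markov's inequality.

\subsection{Certificates}

For $A\subseteq X$, let $\chi(A)$ be the vector with entries $|A\cap X_i|$, and let $e_a$ be the
$a$th unit vector. A \emph{partial solution} is an $r$-separated set $P$ with $\chi(P)_i\le k_i$
for all $i$. Adding arbitrary points of the missing colors, and declaring them exceptional, turns
it into a solution.

\begin{definition}[Certificate]
A certificate for a partial solution $P$ is an $r$-separated set $A\subseteq X\setminus P$ such
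that $\chi(A)=\chi(B_P(A))+e_a$ for some color $a$ with $\chi(P)_a<k_a$.
\end{definition}

If $A$ is a certificate, then $P[A]$ is a partial solution and $\chi(P[A])=\chi(P)+e_a$. In
particular, no color loses a point.

\subsection{A Bounded Certificate}

Write $X_{\le j}=X_1\cup\dots\cup X_j$ and $K_j=k_1+\dots+k_j$.

\begin{lemma}
\label{lem:tree}
If $P\subseteq X_{\le j}$ is a partial solution with $|P|\le(1-\eps)K_j$, then $P$ has a
certificate $A\subseteq X_{\le j}$ with $|A|\le1/\eps$.
\end{lemma}

\begin{proof}
Let $S^+=(S\cap X_{\le j})\setminus P$. For each $i\le j$, the set $S^+$ has $k_i-\chi(P)_i$ more
points of color $i$ than $P\setminus S$ has. Fix a color-preserving injection
$\mu:P\setminus S\to S^+$, and call the points outside its image \emph{roots}. There are
$K_j-|P|\ge\eps K_j$ roots, and the color $a$ of any root satisfies $\chi(P)_a<k_a$.

Draw an arc from $s\in S^+$ to $\mu(t)$ for each $t\in B_P(s)$. By Lemma~\ref{lem:disjoint}, every
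point has at most one entering arc, and roots have none. So the sets reachable from different
roots are disjoint. Since $|S^+|\le K_j$, one of these sets, say $A$, has at most $1/\eps$ points.
The map $\mu$ is a bijection from $B_P(A)$ to the non-root points of $A$. Hence
$\chi(A)=\chi(B_P(A))+e_a$, where $a$ is the color of the root. Finally, $A\subseteq S$ is
$r$-separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
For~(a), start with $P=\varnothing$ and run stages $j=1,\dots,m$. In stage $j$, as long as
$|P|\le(1-\eps)K_j$, find a certificate $A\subseteq X_{\le j}$ of size at most $1/\eps$ by
exhaustive search, and replace $P$ by $P[A]$. For $D=\OPT$, Lemma~\ref{lem:tree} shows that the
search never fails. After stage $j$, fewer than $\eps K_j$ points are missing from the first $j$
colors. This remains true in later stages because no color ever loses a point. At the end,
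complete $P$ to a feasible set $T$ and put $E=T\setminus P$.

For~(b) we use multiplicative weights~\cite{AHK12}. Put $\eta=\eps/3$ and
$R=\lceil\eta^{-1}\log_2(2m)\rceil$. Start with weights $p_i=1$. In round $t$, order the colors by
nonincreasing $p_i/k_i$, and apply~(a) with parameter $\eta$ to obtain $(T_t,E_t)$. Let
$a_{ti}=|E_t\cap X_i|/k_i\in[0,1]$. In this order, every prefix sum of the numbers
$k_i(a_{ti}-\eta)$ is negative. Summation by parts gives
\[
        \sum_ip_i(a_{ti}-\eta)=\sum_i\frac{p_i}{k_i}\cdot k_i(a_{ti}-\eta)\le0 .
\]
Now multiply each $p_i$ by $1+a_{ti}$. The total weight grows by a factor of at most $1+\eta$.
Since $2^a\le1+a$ for $a\in[0,1]$, after $R$ rounds every color satisfies
\[
        2^{\sum_ta_{ti}}\le p_i\le m(1+\eta)^R .
\]
Therefore $\sum_ta_{ti}\le\log_2m+R\eta\log_2e\le3\eta R=\eps R$.
\end{proof}

\section{General Matroids}
\label{sec:matroids}

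We now let the feasible sets be the bases of an arbitrary matroid with rank function $\rk$.

\begin{theorem}[General matroids]
\label{thm:matroid}
Given $0<\eps<1$, one can find a basis $T$ and a subset $E\subseteq T$ with $|E|\le\eps k$ and
$\diver(T\setminus E)\ge\OPT/2$ in time $n^{(1/\eps)^{O(1/\eps)}}$.
\end{theorem}

\subsection{Certificates}

In this section, a partial solution is an $r$-separated independent set $P$.

\begin{definition}[Certificate]
A certificate for $P$ is an $r$-separated set $A\subseteq X\setminus P$ with $\rk(P[A])>|P|$.
\end{definition}

If $A$ is a certificate, then $P[A]$ is $r$-separated, so it contains a partial solution of size
$|P|+1$.

\subsection{A Bounded Certificate}

Fix a partial solution $P$ of size $\tau\le(1-\eps)k$, and abbreviate $B_P$ to $B$. Put
$q=\lceil2/\eps\rceil$, and let
\[
        \Lambda=\{s\in S\setminus P:|B(s)|\le q\}.
\]
The blocker sets are disjoint, so at most $\tau/q\le\eps k/2$ points of $S\setminus P$ lie outside
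$\Lambda$. Hence
\begin{equation}
\label{eq:light}
        |S\cap P|+|\Lambda|\ge k-\eps k/2\ge\tau+\eps k/2 .
\end{equation}

We insert points of $\Lambda$ in rounds, starting from $A_0=\varnothing$. Round $j$ takes place if
$\rk(P[A_{j-1}])=\tau$. It chooses an inclusion-maximal set
$Z_j\subseteq\Lambda\setminus A_{j-1}$ such that
\[
        U_j=P[A_{j-1}]\setminus B(Z_j)
        \quad\text{still has rank }\tau,
\]
and it sets $A_j=A_{j-1}\cup Z_j$. The empty set has this property, so $Z_j$ exists. Note that
$P[A_j]=U_j\cup Z_j$ has rank at least $\tau$.

\begin{lemma}
\label{lem:rounds}
Every round has $|Z_j|\ge\eps k/2$. Consequently, $\rk(P[A_p])>\tau$ for some $p\le2/\eps$.
\end{lemma}

\begin{proof}
The set $I=(S\cap P)\cup A_{j-1}$ is independent because it lies in $S$. It is contained in $U_j$
because no blocker lies in $S$. Extend $I$ to a maximal independent subset $J$ of $U_j$, so that
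$|J|=\tau$.

Let $s\in\Lambda\setminus A_j$. The maximality of $Z_j$ gives $\rk(U_j\setminus B(s))<\tau$, and
so $J$ meets $B(s)$. These blocker sets are disjoint from one another and from $I$. Thus
\[
        \tau\ge|I|+|\Lambda\setminus A_j|=|S\cap P|+|\Lambda|-|Z_j| ,
\]
and~\eqref{eq:light} gives $|Z_j|\ge\eps k/2$. The sets $Z_j$ are disjoint subsets of $S$, so
there are at most $2/\eps$ rounds. The process can stop only when the rank exceeds $\tau$.
\end{proof}

The set $A_p$ is a certificate, but it may be large. We now shrink it.

\begin{lemma}
\label{lem:shrink}
The partial solution $P$ has a certificate of size at most $(q+1)^{2/\eps}$.
\end{lemma}

\begin{proof}
For $j=p,p-1,\dots,0$, we construct a set $C_j\subseteq A_p\setminus A_j$ with
\begin{equation}
\label{eq:backward}
        \rk\bigl(P[A_j\cup C_j]\bigr)\ge\tau+1 .
\end{equation}
By Lemma~\ref{lem:rounds}, we can start with $C_p=\varnothing$. Given $C_j$ with $j\ge1$, put
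\[
        V=\bigl(U_j\setminus B(C_j)\bigr)\cup C_j .
\]
Since $\rk(U_j)=\tau$ and $|B(C_j)|\le q|C_j|$, we have $\rk(V)\ge\tau-q|C_j|$. On the other hand,
$V\cup Z_j=P[A_j\cup C_j]$ has rank at least $\tau+1$. So there is a set $Y\subseteq Z_j$ with
\[
        |Y|\le q|C_j|+1
        \qquad\text{and}\qquad
        \rk(V\cup Y)\ge\tau+1 .
\]
Let $C_{j-1}=C_j\cup Y$. The sets $V\cup Y$ and $P[A_{j-1}\cup C_{j-1}]$ contain the same points
outside $P$. The first omits $B(A_j\cup C_j)$ from $P$, while the second omits only the subset
$B(A_{j-1}\cup C_{j-1})$. Hence $V\cup Y\subseteq P[A_{j-1}\cup C_{j-1}]$,
and~\eqref{eq:backward} holds for $j-1$.

For $j=0$, condition~\eqref{eq:backward} says that $C_0\subseteq S\setminus P$ is a certificate.
The recurrence $|C_{j-1}|\le(q+1)|C_j|+1$ gives $|C_0|\le((q+1)^p-1)/q\le(q+1)^{2/\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
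Start with $P=\varnothing$. As long as $|P|\le(1-\eps)k$, search exhaustively for a certificate of
size at most $(q+1)^{2/\eps}$, and use it to enlarge $P$ by one point. For $D=\OPT$,
Lemma~\ref{lem:shrink} shows that the search never fails. Finally, extend $P$ to a basis $T$ and
put $E=T\setminus P$.
\end{proof}

\section{Limits}
\label{sec:limits}

This section concerns exact quotas. The first statement is essentially the hardness result of
Addanki et al.~\cite{AMMM22}. We include the short proof.

\begin{proposition}
Fix $\alpha<2$ and $\eps<1$. Unless $P=NP$, no polynomial-time algorithm has factor $\alpha$ with
$\eps k$ exceptions, even for one color.
\end{proposition}

\begin{proof}
Given a graph, put adjacent vertices at distance $1$ and all other pairs at distance $2$. If the
graph has an independent set of size $k$, then $\OPT=2$, and $T\setminus E$ must be an independent
set of size at least $(1-\eps)k$. Trying every $k$ would approximate the maximum independent set
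within a constant factor, which is NP-hard~\cite{Zuc07}.
\end{proof}

The ball LP at threshold $\gamma$ asks for $x\in[0,1]^X$ that has mass at least $k_i$ on each
color $i$ and mass at most $1$ on each open ball of radius $\gamma/2$. Our guarantees cannot be
proved against this relaxation. The example below uses complete bipartite graphs in the same way
as the gap instance in~\cite{MTW26}, which goes back to Szab\'o and Tardos~\cite{ST06}.

\begin{proposition}
\label{prop:lp}
For every even $k$, there is an instance with unit quotas whose ball LP is feasible at $\gamma=3$,
but in which every $(\gamma/2)$-separated set meets at most $k/2+1$ colors.
\end{proposition}

\begin{proof}
Take $k/2$ disjoint copies of $K_{k-1,k-1}$, and give each of their $k$ sides its own color. Add a
disjoint clique with one vertex of each color. Use the graph distance, capped at $3$. Every color
and every open ball of radius $3/2$ has exactly $k$ points, so $x\equiv1/k$ is feasible. A
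$(3/2)$-separated set is independent in the graph, so it meets at most one color in each of the
$k/2+1$ components.
\end{proof}

Finally, a polynomial saving in the number of exceptions would remove them altogether.

\begin{theorem}
\label{thm:equivalence}
The following statements about polynomial-time algorithms are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some algorithm has factor $2$ with no exceptions.
\item For some $\alpha<3$, some algorithm has factor $\alpha$ with no exceptions.
\item For some $\alpha<3$ and $0<\delta<1$, some algorithm has factor $\alpha$ with $k^{1-\delta}$
exceptions.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Assume~(c). Given an instance and a guess $D$, let
$G$ be the graph of close pairs on $X$. Form a new instance from $N=k^{\lceil1/\delta\rceil}$
disjoint copies of $G$, each with its own colors and quotas, using the graph distance capped at
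$3$. The new instance has polynomial size, and its feasible sets have $Nk$ points.

Suppose that $D=\OPT$. By Lemma~\ref{lem:disjoint}, no two points of $S$ are adjacent in $G$ or
have a common neighbor. The copies of $S$ therefore show that the new optimum is $3$. The
algorithm from~(c) returns a solution $(T,E)$ with $\diver(T\setminus E)\ge3/\alpha>1$, so
$T\setminus E$ contains no edge. Since $k\le N^\delta$, we have
$|E|\le(Nk)^{1-\delta}<N$, and some copy contains no exceptional point. In that copy, $T$ is a
feasible set of the original instance with no close pair, so its diversity is at least $\OPT/2$.
Returning the best set over all copies and all guesses proves~(a).
\end{proof}

\section{Discussion}

For every fixed fraction of exceptional points, the approximation threshold of FMMD is exactly
$2$, and this remains true under any matroid constraint. We were not able to determine the
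threshold when there are no exceptions. By Theorem~\ref{thm:equivalence}, it cannot lie strictly
between $2$ and $3$.

The proof of that theorem reduces the question to one about graphs. Suppose that a vertex-colored
graph has one vertex of each color such that these vertices are pairwise at distance at least $3$.
Can one find, in polynomial time, one vertex of each color such that they are merely pairwise
nonadjacent? Theorem~\ref{thm:colors} does this for all but an $\eps$ fraction of the colors. An
algorithm for all colors would give the factor $2$, and a hardness proof would exclude every
factor below $3$.

Two smaller questions also remain. One is whether the running time in Theorem~\ref{thm:main} can
be improved to $f(\eps)\poly(n)$. The other is whether its guarantee on the minimum distance
extends to all matroids.

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human
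referee.

\end{document}
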